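\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\HP}{\operatorname{HP}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}

\title[Hochschild cohomology of $R$-commutative algebras]{Hochschild
cohomology of $R$-commutative algebras and the Knizhnik--Zamolodchikov
equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a quasitriangular Lie bialgebra act on a smooth affine variety with
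coisotropic stabilizers. We give an explicit quasi-isomorphism from the
Poisson cochain complex of the variety to the Hochschild complex of its
$R$-matrix quantization, by integrating solutions of the
Knizhnik--Zamolodchikov equation over a simplex. It follows that
Hochschild cohomology deforms Poisson cohomology, in every degree, for
all integrable $R$-commutative algebras over a reductive quantum group
which have a smooth semiclassical limit. Examples include quantum
matrices of any size, their Belavin--Drinfeld analogues, reflection
equation algebras and braided tensor products.
\end{abstract}

\maketitle

Many quantum algebras are commutative up to an $R$-matrix: they are
module algebras over a quantum group with universal $R$-matrix
$R=\sum R'\otimes R''$, and
\[ ab=\sum (R''b)(R'a). \]
The quantum plane, quantum matrices and reflection equation algebras are
all of this kind. At $q=1$ such an algebra $\sA$ becomes a Poisson
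algebra $A$, and when $A$ is smooth a spectral sequence leads from the
Poisson cohomology $\HP^*(A)$ to the Hochschild cohomology $\HH^*(\sA)$.
One would like to know when it degenerates. Some hypothesis is needed,
even for Koszul algebras with a PBW basis. For instance, the relations
\[ xy=qyx,\qquad yz=zy,\qquad zx=(1+(q-1)^2)xz \]
define an algebra with no central element of degree one, although $z$ is
Poisson central in the limit.

Comparisons of this type go back to Brylinski \cite{Bry}, Feng and
Tsygan \cite{FT} and Van den Bergh \cite{VdB}. Towers \cite{To} gave a
criterion for $\HH^*(\sA)$ to be a $q$-deformation of $\HP^*(A)$, and
verified it for $2\times2$ quantum matrices by finding all the Poisson
cocycles and lifting them. First cohomology groups are known for larger
families \cite{LL,LLO}. Brochier \cite{Br} proved that the centre of the
Etingof--Kazhdan quantization of a Poisson group is isomorphic to the
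Poisson centre. Kontsevich's theorem \cite{Ko} gives a comparison in all
degrees, but for his own star product. Any other quantization
corresponds to a series of bivectors $\pi+h\pi_1+\cdots$, whose higher
terms may change the cohomology, as they do in the example above. For
toric brackets and some of their deformations, Kontsevich's product has
been identified with an explicit algebra in \cite{LP,MPS}.

We prove that commutativity up to an $R$-matrix is enough. Let a
finite-dimensional quasitriangular Lie bialgebra act on a commutative
algebra $A$ with coisotropic stabilizers, and let $A_h$ be the resulting
quantization. We construct a map
\[ I(\gamma)=\int_{0<\theta_1<\cdots<\theta_n<1}
 \gamma\circ G(\theta)\,d\theta \]
from polyvector fields to Hochschild cochains, in which $G$ solves the
Knizhnik--Zamolodchikov (KZ) equation. It satisfies $bI=hI\delta$, where
$b$ and $\delta$ are the Hochschild and Poisson differentials, and it is
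a quasi-isomorphism when $A$ is smooth (Theorem \ref{main}). Thus a
single formula lifts every Poisson cocycle, and no cohomology has to be
computed. For singular $A$ the same formula still determines the centre
and the derivations of $A_h$ (Corollary \ref{singular}).

In Section \ref{sec:q} we show that every integrable $R$-commutative
algebra over a reductive quantum group, with smooth limit $A$, is
isomorphic to $A_h$. When the algebra is graded and $A$ is polynomial,
$\HH^*(\sA)$ is therefore a $q$-deformation of $\HP^*(A)$ in the sense
of \cite{To} (Theorem \ref{qdef}). Section \ref{sec:ex} gives examples.

The algebras $A_h$ come from the work of Etingof and Kazhdan \cite{EK1}
and of Li-Bland and \v{S}evera \cite{LS}. Obtaining algebraic identities
from Stokes' theorem on configuration spaces is Kontsevich's idea,
though we do not use his formality theorem. Our parameter is formal or
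transcendental, and we do not claim that the deformation of the cup
product is trivial.

\subsection{Notation and conventions}
The ground field is $\CC$. We write $i=\sqrt{-1}$ and $\kappa=h/2\pi i$,
where $h$ is a formal variable. Tensor products of topologically free
$\CC[[h]]$-modules are completed. The flip of two tensor factors is $s$,
and $t_{jk}$ denotes a tensor $t$ acting in factors $j$ and $k$. Smooth
algebras are finitely generated. A hat marks an omitted argument.

\section{Coisotropic algebras and their quantization}

\subsection{Poisson brackets from $r$-matrices}
A \textbf{quasitriangular structure} on a finite-dimensional Lie algebra
$\fg$ is a solution $r\in\fg\otimes\fg$ of the classical Yang--Baxter
equation for which $t=r+r_{21}$ is $\fg$-invariant.

\begin{defn}
A \textbf{coisotropic $\fg$-algebra} is a commutative algebra $A$ on
which $\fg$ acts by derivations, and whose product
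$m:A\otimes A\to A$ satisfies $m\circ t=0$.
\end{defn}

For the coordinate ring of a variety, this says that the stabilizer of
every point is coisotropic with respect to $t$. Such an algebra has the
Poisson bracket $\{a,a'\}=m(r(a\otimes a'))$; see \cite{LM}.

Let $\fX^n$ be the space of alternating maps $A^{\otimes n}\to A$ which
are derivations in each argument. The Poisson cohomology $\HP^*(A)$ is
the cohomology of $\fX^*$ with differential
\begin{multline}\label{delta}
\delta\gamma(a_1,\ldots,a_{n+1})=
\sum_j(-1)^{j-1}\{a_j,\gamma(\ldots,\widehat{a_j},\ldots)\}\\
+\sum_{j<k}(-1)^{j+k}
\gamma(\{a_j,a_k\},\ldots,\widehat{a_j},\ldots,\widehat{a_k},\ldots).
\end{multline}

The basic quasitriangular structure is that of a Manin triple
$\fd=\fg_+\oplus\fg_-$. It is $r=\sum_\alpha e_\alpha\otimes e^\alpha$,
where $e_\alpha$ and $e^\alpha$ are dual bases of $\fg_+$ and $\fg_-$.
Every quasitriangular structure is the image of one of these under a
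homomorphism $\fd\to\fg$ \cite[\S5]{EK1}. We fix such a homomorphism, so
that a coisotropic $\fg$-algebra is also a coisotropic $\fd$-algebra.

\subsection{The Etingof--Kazhdan construction}
The facts in this subsection up to Definition \ref{Ah} are from
\cite[\S\S1--3]{EK1}, unless another source is given.

The \textbf{Drinfeld category} $\cM$ has the $\fd$-modules as objects,
and $\Hom_\cM(V,W)=\Hom_\fd(V,W)[[h]]$. It is braided monoidal, with
braiding $\beta=s\circ e^{ht/2}$. For its associativity constraint we
take the KZ associator $\Phi$, a series in $ht_{12}$ and $ht_{23}$ with
constant term $1$. We omit associativity constraints when composing
morphisms of $\cM$.

Let $M_\pm$ be the $\fd$-module induced from the trivial
$\fg_\pm$-module, with generator $1_\pm$. The maps
$\Delta_\pm:M_\pm\to M_\pm\otimes M_\pm$ with
$1_\pm\mapsto1_\pm\otimes1_\pm$ are coassociative in $\cM$. They satisfy
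$\beta\Delta_\pm=\Delta_\pm$, since $t$ kills $1_\pm\otimes1_\pm$. The
module $Q=M_+\otimes M_-$ is free over $U(\fd)$ on $1_+\otimes1_-$, and
\[ \Delta=(1\otimes\beta\otimes1)\circ(\Delta_+\otimes\Delta_-):
 Q\to Q\otimes Q \]
is coassociative in $\cM$. Define $J\in U(\fd)^{\otimes2}[[h]]$ by
$\Delta(1_+\otimes1_-)=J\cdot(1_+\otimes1_-)^{\otimes2}$. Then
$J\equiv1+hr/2$ modulo $h^2$.

A coisotropic algebra $A$, with its original product, is a commutative
associative algebra in $\cM$ \cite[Proposition 1]{LS}.

\begin{defn}\label{Ah}
The \textbf{quantization} of $A$ is the associative algebra
$A_h=\Hom_\cM(Q,A)$ with product
$a\star a'=m\circ(a\otimes a')\circ\Delta$.
\end{defn}

Evaluation at $1_+\otimes1_-$ identifies $A_h$ with $A[[h]]$. The
product becomes $m\circ J$, and
$a\star a'-a'\star a\equiv h\{a,a'\}$ modulo $h^2$. We write
\[ C^n(A_h)=\Hom(A^{\otimes n},A)[[h]] \]
for the Hochschild cochains of $A_h$ over $\CC[[h]]$, and $b$ for their
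differential. Our main result is the following.

\begin{theo}\label{main}
Let $A$ be a coisotropic $\fg$-algebra. There are $\CC[[h]]$-linear maps
$I:\fX^n[[h]]\to C^n(A_h)$ such that
\[ I(\gamma)\equiv\frac{\gamma}{n!}\pmod h,
\qquad b\,I(\gamma)=h\,I(\delta\gamma). \]
If $A$ is smooth, then $I$ is a quasi-isomorphism from
$(\fX^*[[h]],h\delta)$ to $(C^*(A_h),b)$.

If $A$ is graded and $\fg$ preserves degrees, these statements also hold
for the subcomplexes of cochains of any fixed internal degree.
\end{theo}

The proof occupies the next three sections.

\section{The Hochschild complex in the Drinfeld category}

For $V$ in $\cM$ define
\[ \sigma_V=(\beta_{M_+,V}\otimes1)\circ(1\otimes\beta_{V,M_-}^{-1}):
 Q\otimes V\to V\otimes Q. \]
This is natural in $V$. As a braid, it passes $V$ between the two
factors of $Q$.

\begin{lem}\label{cocomm}
$\sigma_Q\circ\Delta=\Delta$.
\end{lem}

\begin{proof}
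Write $\beta_j$ for the braiding of factors $j$ and $j+1$ in a product
of four. Then $\sigma_Q=\beta_2\beta_3^{-1}\beta_1\beta_2^{-1}$, so
\[ \sigma_Q\Delta=\beta_2\beta_3^{-1}\beta_1(\Delta_+\otimes\Delta_-)
=\beta_2(\Delta_+\otimes\Delta_-)=\Delta. \qedhere \]
\end{proof}

Let $K^n=\Hom_\cM(Q\otimes A^{\otimes n},A)$, with the source bracketed
from the left. Define $d_j:K^n\to K^{n+1}$ by the following compositions
in $\cM$:
\begin{align*}
d_0f&=m\circ(1\otimes f)\circ(\sigma_A\otimes1),\\
d_jf&=f\circ m_{j,j+1}\qquad(1\le j\le n),\\
d_{n+1}f&=m\circ(f\otimes1).
\end{align*}
Here $m_{j,j+1}$ multiplies copies $j$ and $j+1$ of $A$. Put
$d=\sum_j(-1)^jd_j$, and let $\Delta^{(n)}:Q\to Q^{\otimes(n+1)}$ be the
iterated coproduct.

\begin{prop}\label{model}
The map $\Theta:K^n\to C^n(A_h)$ given by
\[ \Theta(f)(a_1,\ldots,a_n)=
f\circ(1\otimes a_1\otimes\cdots\otimes a_n)\circ\Delta^{(n)} \]
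is bijective, and $\Theta d=b\Theta$.
\end{prop}

\begin{proof}
Modulo $h$, the map $\Theta$ is restriction to the generator of $Q$:
\begin{equation}\label{restrict}
\Hom_\fd(Q\otimes A^{\otimes n},A)\to\Hom(A^{\otimes n},A),\qquad
f\mapsto f(1_+\otimes1_-\otimes-).
\end{equation}
This is bijective because $Q$ is free of rank one. Hence $\Theta$ is
bijective.

Coassociativity shows that $\Theta(d_jf)$ is the $j$th Hochschild coface
of $\Theta(f)$ when $j\ge1$. Naturality of $\sigma$ and Lemma
\ref{cocomm} give
\[ \sigma_A(1\otimes a_1)\Delta=(a_1\otimes1)\sigma_Q\Delta
=(a_1\otimes1)\Delta. \]
Therefore
$\Theta(d_0f)(a_1,\ldots,a_{n+1})=a_1\star\Theta(f)(a_2,\ldots,a_{n+1})$.
\end{proof}

We also need the undeformed cofaces $\bar d_j$. They are given by the
same formulas as the $d_j$, read in the ordinary symmetric category of
$\fd$-modules. Under (\ref{restrict}) they are the Hochschild cofaces of
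$A$.

\section{The Knizhnik--Zamolodchikov equation}

\subsection{Morphisms as solutions}
Attach $\fd$-modules $V_1,\ldots,V_p$ to distinct points
$z_1,\ldots,z_p$ of $\CC$. The KZ equation is
\[ dG=\kappa\sum_{j<k}t_{jk}\,d\log(z_j-z_k)\;G. \]
In the solutions we use, the coefficient of each power of $h$ is a
finite sum of scalar functions times words in the $t_{jk}$. Each
coefficient of each function below therefore takes values in a
finite-dimensional space. Limits, integrals and estimates are meant
coefficientwise. Implied constants, and the exponents $N$ of logarithms,
may depend on the coefficient.

We recall how $\cM$ is built from this equation; see \cite{Dr} and
\cite[Chapter XIX]{Ka}. Each bracketing $\tau$ of
$V_1\otimes\cdots\otimes V_p$ specifies an asymptotic zone in the real
chamber $z_1<\cdots<z_p$, and a solution $G_\tau\equiv1\pmod h$
normalized in that zone. The associativity morphism from $\tau$ to
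$\tau'$ is $G_{\tau'}^{-1}G_\tau$. Suppose that
$f:V_1\otimes\cdots\otimes V_p\to W$ is a morphism of $\cM$, represented
by $f_\tau$ in the bracketing $\tau$. Then the function
\[ [f](z)=f_\tau\circ G_\tau(z)^{-1} \]
does not depend on $\tau$. We continue it analytically, letting each
module travel with its point and omitting permutations of tensor
factors. For $p=2$ we have $[f]=f\circ(z_2-z_1)^{-\kappa t}$. In
particular $[m]$ is the constant function $m$.

The braiding and the factorization of the $G_\tau$ in their asymptotic
zones are expressed by the following two standard properties.

\begin{itemize}
\item[(K1)] The function $[f\circ\beta_{j,j+1}]$ continues to $[f]$ when
$z_j$ and $z_{j+1}$ are exchanged by an anticlockwise half-turn, so that
$z_{j+1}$ passes above $z_j$.

\item[(K2)] Let $S$ be an interval of indices and
$g:\bigotimes_{j\in S}V_j\to V$ a morphism. Put $z_j=c+\eps v_j$ for
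$j\in S$, keeping $c$, the $v_j$ and the other points fixed. Write $z_S$
for this cluster, and $z'$ for the configuration in which it is replaced
by $c$. Then as $\eps\to0^+$,
\[ [f\circ(1\otimes g\otimes1)](z)=
[f](z')\circ(1\otimes[g](z_S)\otimes1)+O(\eps|\log\eps|^N). \]
This remains true under analytic continuation in $z'$ and the $v_j$.
\end{itemize}

Dilating the whole configuration by $\eps^{-1}$ multiplies both sides of
(K2) by $\eps^{\kappa\sum t_{jk}}$. So the same estimate holds when the
cluster stays fixed and the other points go to infinity.

\subsection{Two points off the real line}
Place $M_+$ at $z_+$, $M_-$ at $z_-$, and $n$ copies of $A$ at real
points $x_j$. Consider the convex set
\[ D_n=\{\operatorname{Im}z_+<0<\operatorname{Im}z_-,\quad
 x_1<\cdots<x_n\}. \]
The real chamber $z_+<z_-<x_1<\cdots<x_n$ lies on its boundary, so $[f]$
is defined on $D_n$ for each $f\in K^n$. The chamber
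$x_1<z_+<z_-<x_2<\cdots$ also lies on the boundary. To reach it through
$D_n$, the point $x_1$ passes below $z_-$ and above $z_+$. By (K1),
\begin{equation}\label{pass}
[g\circ(\sigma_A\otimes1)]=[g]\quad\text{on }D_n
\end{equation}
for every morphism $g:A\otimes Q\otimes A^{\otimes(n-1)}\to A$.

Now fix $z_+=-i$ and $z_-=i$, and write $x_j=-\cot\pi\theta_j$, where
$\theta$ lies in the simplex
\[ \Sigma_n=\{0<\theta_1<\cdots<\theta_n<1\}. \]
Let $G(\theta)$ be the continuation of the normalized solution for our
bracketing, and put
\[ E_\theta(\phi)=\phi\circ G(\theta)\in K^n. \]
Thus $E_\theta(\phi)$ is the unique $f\in K^n$ with $[f](\theta)=\phi$.
The KZ equation says that
\begin{equation}\label{ode}
\frac{\partial}{\partial\theta_l}E_\theta(\phi)
=\kappa\,E_\theta(\phi\circ\Omega_l),
\end{equation}
where
\[ \Omega_l=\pi(1+x_l^2)\Bigl(\frac{t_{l+}}{x_l+i}+\frac{t_{l-}}{x_l-i}
+\sum_{k\ne l}\frac{t_{lk}}{x_l-x_k}\Bigr). \]
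The subscripts $\pm$ refer to $M_\pm$, and the others to copies of $A$.
Put $T_l=t_{l+}+t_{l-}+\sum_{k\neq l}t_{lk}$. Eliminating $t_{l-}$ and
using
\[ \frac{(x_l+i)(x_k-i)}{x_l-x_k}=\cot\pi(\theta_l-\theta_k)-i, \]
we obtain
\begin{equation}\label{omega}
\Omega_l=\pi(i-\cot\pi\theta_l)T_l-2\pi i\,t_{l+}
+\pi\sum_{k\ne l}\bigl(\cot\pi(\theta_l-\theta_k)-i\bigr)t_{lk}.
\end{equation}

The \textbf{gaps} of $\theta\in\Sigma_n$ are the numbers
$u_j=\theta_{j+1}-\theta_j$ for $0\le j\le n$, where $\theta_0=0$ and
$\theta_{n+1}=1$. Let $u(\theta)$ be the smallest gap.

\begin{lem}\label{growth}
$G(\theta)=O\bigl((1+|\log u(\theta)|)^N\bigr)$. In particular $G$ is
integrable over $\Sigma_n$.
\end{lem}

\begin{proof}
The scalar coefficients in (\ref{omega}) are $O(1/u)$. The function $u$
is concave, so the integral of $1/u$ along the segment from the
barycentre to $\theta$ is $O(1+|\log u(\theta)|)$. Now solve
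(\ref{ode}) along this segment by iterated integrals.
\end{proof}

Let $\Sigma_{n+1}(\eps)$ be the part of $\Sigma_{n+1}$ where all gaps
are at least $\eps$. For $0\le j\le n+1$, let $F_j(\eps)$ be its face
$u_j=\eps$, and put $l=\min(j+1,n+1)$. Deleting $\theta_l$ identifies
$F_j(\eps)$ with a subset of $\Sigma_n$, and these subsets exhaust
$\Sigma_n$ as $\eps\to0$. We give $F_j(\eps)$ the resulting Lebesgue
measure.

\begin{lem}\label{boundary}
For $\phi\in\Hom_\fd(Q\otimes A^{\otimes n},A)$ and $0\le j\le n+1$,
\[ \lim_{\eps\to0}\int_{F_j(\eps)}E_\theta(\bar d_j\phi)
=d_j\int_{\Sigma_n}E_{\theta'}(\phi)\,d\theta'. \]
\end{lem}

\begin{proof}
Let $\theta'\in\Sigma_n$ be obtained from $\theta$ by deleting
$\theta_l$. Keep $\theta'$ fixed and move $\theta_l$ so that $u_j$
decreases to zero. No other gap decreases during this motion.

We first find the limit. Put $f=E_{\theta'}(\phi)$, so that
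$[f](\theta')=\phi$. Since $[m]=m$, property (K2) gives
\[ [d_jf](\theta)=\bar d_j\phi+O(u_j|\log u_j|^N). \]
For $1\le j\le n$ the cluster is $\{x_j,x_{j+1}\}$. For $j=n+1$ it
consists of all points except $x_{n+1}$, which tends to $+\infty$. For
$j=0$ we use (\ref{pass}) first, and the cluster consists of all points
except $x_1$, which tends to $-\infty$. Applying $E_\theta$ and using
Lemma \ref{growth}, we see that $E_\theta(\bar d_j\phi)$ tends to
$d_jf$.

Next we make this uniform. Because $m\circ t=0$ and $\phi$ is
$\fd$-linear,
\[ \bar d_0\phi\circ T_1=0,\qquad
\bar d_j\phi\circ t_{j,j+1}=0\quad(1\le j\le n),\qquad
\bar d_{n+1}\phi\circ T_{n+1}=0. \]
In each case this removes the only term of (\ref{omega}) which blows up
during the motion. Start at $\theta\in F_j(\eps)$, and let $u'\ge\eps$
be the smallest of its other gaps. The remaining terms of
$\bar d_j\phi\circ\Omega_l$ are $O(1/u')$ throughout the motion. By
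(\ref{ode}) and Lemma \ref{growth},
\[ E_\theta(\bar d_j\phi)-d_jE_{\theta'}(\phi)
=O\bigl(\eps|\log\eps|^N/u'\bigr) \]
uniformly on $F_j(\eps)$. The integral of $1/u'$ over $F_j(\eps)$ is
$O(|\log\eps|)$, so the integral of this error tends to zero. Finally,
$E_{\theta'}(\phi)$ is integrable over $\Sigma_n$ by Lemma \ref{growth}.
\end{proof}

\section{From Poisson to Hochschild cohomology}

We use (\ref{restrict}) to regard linear maps $A^{\otimes n}\to A$ as
$\fd$-linear maps $Q\otimes A^{\otimes n}\to A$.

\begin{defn}
For $\gamma\in\fX^n$ put
\[ I(\gamma)=\Theta\int_{\Sigma_n}E_\theta(\gamma)\,d\theta, \]
and extend $I$ to $\fX^n[[h]]$ by linearity and continuity.
\end{defn}

Fix $\gamma\in\fX^n$. For $1\le j\le n+1$ define
\[ \phi_j(a_1,\ldots,a_{n+1})
=(-1)^{j-1}a_j\,\gamma(a_1,\ldots,\widehat{a_j},\ldots,a_{n+1}). \]
Since $\gamma$ is alternating and is a derivation in its first argument,
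for $j<k$ we have
\begin{equation}\label{leibniz}
(\phi_k-\phi_j)(a_1,\ldots,a_{n+1})=(-1)^{j+k}
\gamma(a_ja_k,\ldots,\widehat{a_j},\ldots,\widehat{a_k},\ldots).
\end{equation}
The next lemma shows how the KZ equation produces the Poisson
differential.

\begin{lem}\label{divergence}
$\sum_{j}\phi_j\circ\Omega_j=-2\pi i\,\delta\gamma$ at every point of
$\Sigma_{n+1}$.
\end{lem}

\begin{proof}
From $m\circ t=0$ we get $\phi_jT_j=0$. Together with (\ref{leibniz}),
it also gives $\phi_jt_{jk}=\phi_kt_{jk}$. The cotangent is odd, so all
the cotangents in (\ref{omega}) cancel, leaving
\begin{equation}\label{sum}
\sum_j\phi_j\Omega_j
=-2\pi i\Bigl(\sum_j\phi_jt_{j+}+\sum_{j<k}\phi_jt_{jk}\Bigr).
\end{equation}

We evaluate the right hand side on $1_+\otimes1_-$. As $\fg_+$ kills
$1_+$, the operator $t_{j+}$ acts there by applying $e_\alpha$ to $a_j$
and $e^\alpha$ to $1_+$, and summing over $\alpha$. As $\fg_-$ kills
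$1_-$, we have $e^\alpha1_+\otimes1_-=e^\alpha(1_+\otimes1_-)$. So for
$w\in A^{\otimes n}$, the $\fd$-linearity of $\gamma$ gives
\[ \gamma(e^\alpha1_+\otimes1_-\otimes w)
=e^\alpha\gamma(w)-\gamma(e^\alpha w). \]
Hence
\[ \phi_jt_{j+}=(-1)^{j-1}\{a_j,\gamma(\ldots,\widehat{a_j},\ldots)\}
-\sum_{k\ne j}\phi_jr_{jk}. \]
The first terms add up to the first sum in (\ref{delta}). What remains
inside the parentheses in (\ref{sum}) is
\[ \sum_{j<k}\bigl(\phi_j(r_{jk}+r_{kj})-\phi_jr_{jk}-\phi_kr_{kj}\bigr)
=-\sum_{j<k}(\phi_k-\phi_j)r_{kj}. \]
By (\ref{leibniz}) and the identity $m\circ r_{21}=-m\circ r$, this is
the second sum in (\ref{delta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $G\equiv1$ modulo $h$, and $\Sigma_n$ has volume $1/n!$. This
gives $I(\gamma)\equiv\gamma/n!$.

Consider the $K^{n+1}$-valued vector field on $\Sigma_{n+1}$ with
components $Y_j=E_\theta(\phi_j)$. By (\ref{ode}) and Lemma
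\ref{divergence},
\[ \operatorname{div}Y=-h\,E_\theta(\delta\gamma). \]
Its outward flux densities through the faces $F_0(\eps)$, $F_j(\eps)$
and $F_{n+1}(\eps)$ are respectively
\begin{align*}
-Y_1&=-E_\theta(\bar d_0\gamma),\\
Y_j-Y_{j+1}&=-(-1)^jE_\theta(\bar d_j\gamma)\qquad(1\le j\le n),\\
Y_{n+1}&=-(-1)^{n+1}E_\theta(\bar d_{n+1}\gamma).
\end{align*}
The middle line is the Leibniz rule for $\gamma$. Apply the divergence
theorem on $\Sigma_{n+1}(\eps)$ and let $\eps\to0$. Lemmas \ref{growth}
and \ref{boundary} give
\[ h\int_{\Sigma_{n+1}}E_\theta(\delta\gamma)\,d\theta
=d\int_{\Sigma_n}E_\theta(\gamma)\,d\theta. \]
By Proposition \ref{model}, this says that $hI(\delta\gamma)=bI(\gamma)$.

Suppose that $A$ is smooth. The reduction of $I$ modulo $h$ is the
Hochschild--Kostant--Rosenberg map $(\fX^*,0)\to C^*(A)$, which is a
quasi-isomorphism \cite{HKR}. The cone of $I$ is thus a complex of
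topologically free $\CC[[h]]$-modules which is exact modulo $h$. It is
exact by successive approximation.

If $A$ is graded, every map we have used preserves internal degree, so
the argument applies in each internal degree separately.
\end{proof}

\begin{rem}
Let $\fd$ be abelian, and let $a,\gamma\in A$ be weight vectors with
$\{a,\gamma\}=\lambda a\gamma$. For $n=0$, the identity $bI=hI\delta$
reduces to
\[ e^{h\lambda}-1=h\lambda\int_0^1e^{h\lambda(1-\theta)}\,d\theta. \]
So the integral converts the integers in the Poisson differential of the
plane into the $q$-integers in the Hochschild differential of the
quantum plane.
\end{rem}

\begin{cor}\label{flat}
Let $A$ be a smooth coisotropic $\fg$-algebra. The torsion submodule of
$\HH^*(A_h)$ is killed by $h$, and $I$ induces an isomorphism of
$\CC[[h]]$-modules
\[ \HP^*(A)[[h]]\cong\HH^*(A_h)/\text{torsion}. \]
Modulo $h$, this is an isomorphism of Gerstenhaber algebras.
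\end{cor}

\begin{proof}
Let $Z$ and $B$ be the spaces of Poisson cocycles and coboundaries. By
Theorem \ref{main}, $\HH^*(A_h)\cong Z[[h]]/hB[[h]]$. The torsion
submodule is $B[[h]]/hB[[h]]$, and the quotient by it is $(Z/B)[[h]]$.

The reduction map $\HH^*(A_h)\to\HH^*(A)\cong\fX^*$ respects products
and brackets. It sends the class of $I(\gamma)$ to the constant term of
$\gamma$, so its image is $Z$. Composing it with $Z\to Z/B$ gives the
inverse of our isomorphism modulo $h$.
\end{proof}

\begin{cor}\label{singular}
Let $A$ be any coisotropic $\fg$-algebra. Write $Z^0$ for its Poisson
centre and $Z^1$ for its space of Poisson derivations. Then $I$ maps
$Z^0[[h]]$ isomorphically onto the centre of $A_h$, and $Z^1[[h]]$
isomorphically onto the $\CC[[h]]$-linear derivations of $A_h$.
\end{cor}

\begin{proof}
The map $I$ takes cocycles to cocycles, and it is injective because it
is injective modulo $h$. Let $c$ be a central element or a derivation of
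$A_h$. Its reduction $c_0$ lies in $Z^0$ or $Z^1$. Then
$c-I(c_0)=hc'$, where $c'$ is again central or a derivation. Repeating
this step gives $c=I(c_0+hc_1+\cdots)$.
\end{proof}

\section{$R$-commutative algebras and $q$-deformations}\label{sec:q}

Quantum algebras are usually given by generators and relations, so we
need a way to recognize the algebras $A_h$.

We also write $J$ for its image in $U(\fg)^{\otimes2}[[h]]$. The quantum
group $U_h(\fg)$ is the algebra $U(\fg)[[h]]$, with its coproduct
$\Delta_0$ replaced by $J^{-1}\Delta_0J$, and with $R$-matrix
\[ R=J_{21}^{-1}e^{ht/2}J; \]
see \cite[\S\S3,6]{EK1}. When $\fg$ is semisimple and $r$ is standard,
this is the Drinfeld--Jimbo quantum group with its usual $R$-matrix and
$q=e^{h/2}$ \cite[Theorems 3.7 and 4.2]{EK6}.

In this section $\fg$ is the Lie algebra of a connected reductive group
$\mathsf G$, and $r$ is any quasitriangular structure on it.

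\begin{defn}
Let $B$ be a topologically free $U_h(\fg)$-module algebra with product
$\mu$. It is \textbf{$R$-commutative} if $\mu\circ s\circ R=\mu$. It is
\textbf{integrable} if the action of $\fg$ on each $B/h^kB$ comes from a
rational action of $\mathsf G$.
\end{defn}

\begin{prop}\label{recognize}
Let $B$ be integrable and $R$-commutative, and suppose that $A=B/hB$ is
smooth. Then $A$ is a coisotropic $\fg$-algebra and $B\cong A_h$. In
particular, Theorem \ref{main} and Corollary \ref{flat} apply to $B$.
\end{prop}

\begin{proof}
Put $m'=\mu\circ J^{-1}$. This product is $\fg$-linear for the ordinary
coproduct, and $m'se^{ht/2}=m'$. Using the last identity twice gives
$m'(e^{ht}-1)=0$. The series $(e^{ht}-1)/ht$ is invertible and $B$ is
torsion-free, so $m't=0$. It follows that $m's=m'$.

Put $m_L=m'(m'\otimes1)$ and $m_R=m'(1\otimes m')$. Associativity of
$\mu$ says that $m_R=m_L\Phi^{-1}$. We have $m_Lt_{12}=0$, and every
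nonconstant word in $\Phi^{-1}$ begins with $t_{12}$ or $t_{23}$.
Therefore
\[ m_R=m_L+h\,m_Lt_{23}X \]
for some operator $X$. Since $m_Rt_{23}=0$, we get
$m_Lt_{23}(1+hXt_{23})=0$. Thus $m_Lt_{23}=0$ and $m_R=m_L$.

We have shown that $B'=(B,m')$ is an ordinary commutative algebra with
$m't=0$. In particular $A$ is coisotropic. The group $\mathsf G$ is
connected, so it acts by automorphisms on each $B'/h^kB'$.

Suppose the identity of $A$ has been lifted to an equivariant algebra
map $A\to B'/h^kB'$. By smoothness, the lifts of this map to
$B'/h^{k+1}B'$ form a nonempty affine space. Restrict them to a
finite-dimensional $\mathsf G$-stable generating subspace $V$ of $A$.
This embeds them as a $\mathsf G$-stable affine subspace of the rational
module $\Hom(V,B'/h^{k+1}B')$. As $\mathsf G$ is reductive, there is a
fixed point.

In the limit we obtain an equivariant algebra isomorphism
$A[[h]]\to B'$. It carries $m\circ J$ to $m'\circ J=\mu$.
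\end{proof}

Let $\cO$ be the local ring of $\CC[q^{\pm1}]$ at $q=1$. We identify its
completion with $\CC[[h]]$ by $q=e^{h/2}$. Following \cite{To}, a
$\CC(q)$-algebra $\mathsf H$ is a \textbf{$q$-deformation} of a
$\CC$-algebra $H$ if it has a $\CC[q^{\pm1}]$-subalgebra $\mathcal H$
with $\mathcal H\otimes\CC(q)=\mathsf H$ and
$\mathcal H/(q-1)\mathcal H\cong H$.

\begin{theo}\label{qdef}
Let $\cA$ be a connected graded $\cO$-algebra whose components are free
of finite rank, and whose semiclassical limit $A=\cA/(q-1)\cA$ is a
polynomial algebra in finitely many variables. Suppose that the
$h$-adic completion of $\cA$ is an integrable $R$-commutative
$U_h(\fg)$-module algebra, with the action preserving degrees. Put
$\sA=\cA\otimes_\cO\CC(q)$.

Then $\HH^*(\sA)$ is a $q$-deformation of $\HP^*(A)$, and
\[ \dim_{\CC(q)}\HH^{n,j}(\sA)=\dim_\CC\HP^{n,j}(A) \]
in every cohomological degree $n$ and internal degree $j$.
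\end{theo}

\begin{proof}
Apply Proposition \ref{recognize} to $\mathsf G\times\CC^*$, with the
second factor acting through the grading. It gives a degree-preserving
isomorphism between the completion of $\cA$ and $A_h$. The Poisson
brackets defined using $q-1$ and using $h$ differ by a factor $2$, which
does not affect the cohomology.

The Koszul bimodule resolution of $A$ lifts to a resolution of $\cA$ by
finitely generated graded free bimodules. Indeed, at each step the
kernel is $\cO$-free in every degree and reduces to the corresponding
kernel for $A$. Lifts of generators of the latter then generate the
former, by Nakayama's lemma.

Consequently each $\HH^{n,j}(\cA)$ is a finitely generated $\cO$-module,
and its formation commutes with flat base change. Base change to
$\CC(q)$ gives $\HH^{n,j}(\sA)$. Base change to $\CC[[h]]$ gives the
cohomology of the cochains of internal degree $j$ in $C^*(A_h)$.

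Let $\mathcal H$ be the quotient of $\HH^*(\cA)$ by its torsion. Its
bigraded components are free of finite rank, and
$\mathcal H\otimes\CC(q)=\HH^*(\sA)$. The proof of Corollary \ref{flat},
applied in each internal degree, shows that reduction induces an
isomorphism of bigraded algebras
$\mathcal H/(q-1)\mathcal H\to\HP^*(A)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Quantum spaces and quantum matrices}
Let $V$ be a finite-dimensional $\mathsf G$-module and put
$\check R=s\circ R$. Let $S_R(V)$ be the quotient of the tensor algebra
of $V[[h]]$ by the ideal generated by the image of $\check R-1$. Its
component of degree $k$ is the space of coinvariants of the braid group
on $k$ strands, so $S_R(V)$ is $R$-commutative. Modulo $h$ it is the
symmetric algebra $S(V)$. Thus Proposition \ref{recognize} applies to
its completion whenever $S_R(V)$ is flat over $\CC[[h]]$.

Flatness holds if $S(V)$ is coisotropic. In that case the natural map
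from $S_R(V)$ to the flat algebra $S(V)_h$ is an isomorphism modulo $h$,
and hence is an isomorphism in each degree.

Now take quasitriangular structures $r'$ on $\mathfrak{gl}_m$ and $r''$
on $\mathfrak{gl}_n$ whose symmetrizations $t'$ and $t''$ are the flips
$P'$ and $P''$ of the vector representations. Let
\[ \fg=\mathfrak{gl}_m\oplus\mathfrak{gl}_n,\qquad r=r'-r''_{21},\qquad
V=\CC^m\otimes\CC^n. \]
Then $t$ acts on $V\otimes V$ as $P'-P''$. The product of $S(V)$ kills
this operator, because $P'P''$ is the flip of $V\otimes V$.

For standard $r'$ and $r''$, the relations of $S_R(V)$ are those of
$m\times n$ quantum matrices. Theorem \ref{qdef} therefore extends the
comparison made in \cite{To} for $m=n=2$ to all sizes. Over $\CC[[h]]$,
Corollary \ref{flat} gives the same conclusion for every pair of
Belavin--Drinfeld structures, including those of Cremmer and Gervais.

\subsection{Reflection equation algebras and braided products}
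Let $\fg$ be semisimple and $t$ nondegenerate. The double of $\fg$ is
then $\fg\oplus\fg$, which is again of this kind. Its quantization is
the quantum double of $U_h(\fg)$ \cite[\S\S4--6]{EK1}. For simply
connected semisimple groups, integrability is automatic when the graded
components have finite rank. So in Theorem \ref{qdef} it suffices to
have $R$-commutativity over an iterated double of $U_h(\fg)$.

The reflection equation algebra of $n\times n$ matrices is a cocycle
twist of the algebra of quantum matrices, and it is $R$-commutative over
the double of $U_h(\mathfrak{sl}_n)$ \cite{DM}. Its Hochschild
cohomology is therefore a $q$-deformation of the Poisson cohomology of
its semiclassical limit.

Next let $B$ and $B'$ be $R$-commutative over $U_h(\fg)$. Make one of
them a module over the double by means of $R$, and the other by means of
$R_{21}^{-1}$. Both remain commutative, and the square of the braiding
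between them is now the identity. Their braided tensor product is
therefore $R$-commutative over the double. By iteration, the conclusion
of Theorem \ref{qdef} holds for any finite braided tensor product of
algebras which satisfy its hypotheses for this $\fg$.

\subsection{Other Poisson varieties}
Theorem \ref{main} needs no grading, integrability or reductivity. It
applies to every smooth affine variety whose Poisson structure is
defined by a quasitriangular $r$-matrix in the sense of \cite{LM}. These
include quasitriangular Poisson algebraic groups, affine open subsets of
flag varieties and of their mixed products \cite{LM}, and the
Fock--Rosly spaces of graph connections \cite{Mo}. When $t=0$ every
action is coisotropic, so the theorem also applies to arbitrary actions
of triangular Lie bialgebras.

Finally, the quotient of a coisotropic algebra by a $\fg$-stable ideal
is coisotropic. Corollary \ref{singular} thus describes the centres and
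derivations of the quantizations of such quotients, for example of
determinantal rings.

\end{document}
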